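# Local characterization of the Bonnet–Myers sharp graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma$ be a connected graph of maximal valency $k$ whose Ollivier curvature, taken with respect to the combinatorial Laplacian, is at least $h>0$. Then its diameter is at most $2k/h$. We prove that if equality holds, then $\Gamma$ is a Cartesian product of Johnson graphs $J(2m,m)$, cocktail party graphs, halved cubes of even dimension and Gosset graphs. This settles the conjecture that every regular Bonnet–Myers sharp graph is self-centred. The result follows from a characterization of the graphs of minuscule weights by the mean distance from a single vertex.

## 1. Introduction and the results

By a theorem of Cheng [5], the round spheres are the only manifolds that attain the Bonnet–Myers bound on the diameter. Ollivier [13] and Lin, Lu and Yau [10] found an analogue of this bound for graphs. The extremal graphs have been classified under an additional global assumption. In this paper we remove that assumption, by rebuilding the graph from the neighbourhood of one vertex.

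All graphs are finite and simple, and $\Gamma$ is connected with at least two vertices. We write $\Gamma(x)$ for the set of neighbours of $x$ and for the subgraph it induces. Put $k(x)=|\Gamma(x)|$, $x^\perp=\{x\}\cup\Gamma(x)$ and $\Gamma(x,y)=\Gamma(x)\cap\Gamma(y)$. If $d(x,y)=2$, then $\Gamma(x,y)$ is called a *$\mu$-graph*. The *cocktail party graph* $CP(n)$ is the complement of $n$ disjoint edges. Two distinct nonadjacent vertices of it are called *opposite*.

For a real function $g$ on the vertices let
$$Lg(x)=\sum_{y\in\Gamma(x)}\bigl(g(y)-g(x)\bigr).$$
Call $g$ *Lipschitz* if its values at adjacent vertices differ by at most 1. We say that $\Gamma$ has *curvature at least $h$* if
$$Lg(x)-Lg(y)\ge h \tag{1}$$
whenever $x,y$ are adjacent, $g$ is Lipschitz and $g(y)=g(x)+1$.

This is the description of Ollivier curvature due to Münch and Wojciechowski [12]. The Lin–Lu–Yau curvature is obtained in the same way from $Lg(x)/k(x)$, so for a $k$-regular graph the two notions differ by the factor $k$.

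Let $h>0$, fix a vertex $p$, and put $f(x)=d(p,x)$. Applying (1) along a shortest path from $p$ to $x$ gives the comparison inequality of [12]:
$$Lf(x)\le k(p)-hf(x). \tag{2}$$
Since $Lf(x)\ge-k(x)$, the diameter is at most $2k/h$, where $k$ is the maximal valency. A regular graph attaining this bound is called *Bonnet–Myers sharp*. A graph is *self-centred* if the eccentricity of every vertex equals the diameter.

The examples are built from the graphs in Table 1. In each of them every edge lies in exactly $h-2$ triangles.

| Root system | Graph | $h$ | Valency | Diameter |
|---|---|---|---|---|
| $A_{n-1}$ | Johnson graph $J(n,m)$, $1\le m\le n/2$ | $n$ | $m(n-m)$ | $m$ |
| $D_n$, $n\ge4$ | $CP(n)$ | $2n-2$ | $2n-2$ | $2$ |
| $D_n$, $n\ge4$ | halved $n$-cube | $2n-2$ | $n(n-1)/2$ | $\lfloor n/2\rfloor$ |
| $E_6$ | Schläfli graph | $12$ | $16$ | $2$ |
| $E_7$ | Gosset graph | $18$ | $27$ | $3$ |

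*Table 1. The graphs of minuscule weights.*

Let $\mathcal M_h$ be the class of Cartesian products of one or more graphs from Table 1, all with the given value of $h$. Let $\mathcal S_h\subseteq\mathcal M_h$ consist of the products in which each factor is $J(2m,m)$, $CP(n)$, a halved cube of even dimension or the Gosset graph. For instance, $\mathcal S_2$ is the class of hypercubes. Cushing, Kamtue, Koolen, Liu, Münch and Peyerimhoff proved the following.

**Result 1.1** ([6]). *The self-centred Bonnet–Myers sharp graphs are exactly the members of the classes $\mathcal S_h$.*

Their proof relies on the classification of strongly spherical graphs [8]. It has been conjectured that self-centredness is superfluous here, see [7]. This was verified in [6] for diameter at most 2 and for diameter equal to the valency, and by Kamtue [7] for diameter 3. For the related equality case of the Lichnerowicz bound among distance-regular graphs, see [4].

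We prove the conjecture for every diameter. Regularity need not be assumed either.

**Theorem 1.2.** *Let $\Gamma$ have maximal valency $k$ and curvature at least $h>0$. Then $\Gamma$ has diameter $2k/h$ if and only if $\Gamma\in\mathcal S_h$. In particular, every regular Bonnet–Myers sharp graph is self-centred.*

The values of $Lf$ add up to zero. By (2), the mean of $d(p,x)$ over all vertices $x$ is therefore at most $k(p)/h$, with equality exactly when
$$Lf(x)=k(p)-hf(x)\quad\text{for all }x. \tag{$*$}$$
Münch [11] showed that the mean distance over all ordered pairs of vertices equals $k/h$ if and only if $\Gamma\in\mathcal M_h$. His hypothesis forces $(*)$ for every choice of $p$. We show that one vertex suffices, and deduce Theorem 1.2 from this.

**Theorem 1.3.** *Let $\Gamma$ have curvature at least $h>0$, and let $p$ be a vertex such that $k(w)\le k(p)$ for all $w\in\Gamma(p)$. Then the mean distance from $p$ equals $k(p)/h$ if and only if $\Gamma\in\mathcal M_h$.*

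For the Lin–Lu–Yau normalization there do exist irregular extremal graphs, see [9]. Our proof shows how they are distinguished from the regular ones.

**Theorem 1.4.** *Let $\Gamma$ have diameter $d$ and Lin–Lu–Yau curvature at least $2/d$. If some vertex of eccentricity $d$ has the maximal valency $k$, then $\Gamma\in\mathcal S_{2k/d}$.*

**Remark 1.** The condition on valencies in Theorem 1.3 cannot be dropped. The path on three vertices has curvature at least 1, and the mean distance from an end vertex is 1.

**Remark 2.** The method is taken from Pasechnik's thesis [14, Section 1.2]. There a graph with prescribed neighbourhoods is recovered by finding its $\mu$-graphs, labelling the next layer by them, and forcing the edges of that layer by counting. Here the neighbourhood is not prescribed, and the counting inequalities come from (1).

Several other ingredients are known. For regular Bonnet–Myers sharp graphs, $(*)$ was proved in [6], and so was the fact that the $\mu$-graphs are cocktail party graphs in the self-centred case. The structure near $p$ is also studied in [7]. For the relation between curvature, triangles and matchings see [6, 15]. The passage from a graph to a root system goes back to [3], see also [2, Chapter 3]. We use neither Result 1.1 nor the classifications in [8, 11].

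## 2. Preliminaries

Let $\Gamma_i$ be the set of vertices at distance $i$ from the base vertex. We call it the $i$-th *layer*. For $x\in\Gamma_i$, denote by $C(x)$, $A(x)$ and $B(x)$ the sets of neighbours of $x$ in $\Gamma_{i-1}$, $\Gamma_i$ and $\Gamma_{i+1}$, respectively. Thus $Lf(x)=|B(x)|-|C(x)|$. The same notation applies to the graph $\Sigma$ defined next.

### 2.1. The examples

Let $R$ be a finite root system spanning a Euclidean space, with $(r,r)=2$ for all $r\in R$, and let $W$ be its Weyl group. Let $o$ be a vector such that $(o,r)\in\{0,\pm1\}$ for all $r\in R$, and such that $o$ is orthogonal to no irreducible component of $R$.

The graph $\Sigma=\Sigma(R,o)$ has the orbit $Wo$ as its vertex set, two vertices being adjacent if they differ by a root. Its base vertex is $o$. It is vertex-transitive, and the neighbours of $x$ are the vectors $x+r$ with $r\in R$ and $(x,r)=-1$.

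Clearly $\Sigma$ is the Cartesian product of the graphs belonging to the components of $R$. The classification of minuscule weights gives the following.

**Result 2.1** ([1, Ch. VIII, §7.3], cf. [2, Chapter 10]). *The graphs $\Sigma(R,o)$ with $R$ irreducible are exactly the graphs in Table 1.*

The next two lemmas are essentially well known. We prove them in the form needed below.

**Lemma 2.2.** *The graph $\Sigma$ has the following properties.*

(i) *For vertices $x,y$, the vector $y-x$ is a sum of $d(x,y)$ mutually orthogonal roots $r$ with $(x,r)=-1$ and $(y,r)=1$. In particular, $|x-y|^2=2d(x,y)$.*

(ii) *Let $a,b,c$ be an induced path. Then $a-b$ is orthogonal to $c-b$, the vector $e=a+c-b$ is a vertex, and $a,b,c,e$ is an induced quadrangle. For every vertex $u$,*
$$d(u,a)+d(u,c)=d(u,b)+d(u,e). \tag{3}$$
*In particular, each common neighbour of $a,c$ other than $b,e$ is adjacent to both $b$ and $e$.*

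(iii) *Two distinct nonadjacent vertices of $\Sigma_i$ have at most one common neighbour in $\Sigma_{i-1}$, and at most one in $\Sigma_{i+1}$.*

(iv) *Let $x\in\Sigma_i$. There are $i$ pairwise nonadjacent vertices in $C(x)$ such that each vertex of $A(x)$ is adjacent to one of them. In particular, adjacent vertices of $\Sigma_i$ have a common neighbour in $\Sigma_{i-1}$.*

**Proof.** (i) The vector $y-x$ lies in the root lattice. Write it as a sum $r_1+\dots+r_n$ of as few roots as possible. Two roots with negative inner product add up to a root or to zero, so all $(r_j,r_l)\ge0$. Hence $(y-x,r_j)\ge2$.

On the other hand, $(y,r_j)\le1$ and $(x,r_j)\ge-1$. So equality holds throughout, and the $r_j$ are mutually orthogonal. Adding them to $x$ one at a time gives a path, whence $d(x,y)\le n=|x-y|^2/2$. Conversely, $|x-y|^2=2|o|^2-2(x,y)$ changes by at most 2 when $y$ moves along an edge. Thus $d(x,y)=n$.

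(ii) By (i), $|a-c|^2=4$, so the roots $a-b$ and $c-b$ are orthogonal. Hence $(a,c-b)=(b,c-b)=-1$, and $e$ is a vertex with $|e-b|^2=4$. Since $d(u,x)=|o|^2-(u,x)$ and $a+c=b+e$, we obtain (3).

(iii) Let $a,c$ be the two vertices, and let $b$ be a common neighbour in $\Sigma_{i\pm1}$. By (3) with $u=o$, we have $e=a+c-b\in\Sigma_{i\mp1}$. Every further common neighbour is adjacent to both $b$ and $e$, and so lies in $\Sigma_i$.

(iv) Write $x-o=r_1+\dots+r_i$ as in (i). The vertices $x-r_j$ lie in $C(x)$ and are pairwise nonadjacent. Let $x+r\in A(x)$. Then $(x,r)=-1$ and $(o,r)=0$, so $(r_j,r)<0$ for some $j$. Hence $|r+r_j|^2\le2$. The vertices $x+r$ and $x-r_j$ lie in different layers, so they are adjacent by (i). $\square$

**Lemma 2.3.** *Let $x,y$ be adjacent vertices of $\Sigma$. The map $a\mapsto a'=a+y-x$ is a bijection from $\Sigma(x)\setminus y^\perp$ onto $\Sigma(y)\setminus x^\perp$. Moreover, $a'$ is adjacent to $a$, and $d(o,a')-d(o,a)=d(o,y)-d(o,x)$.*

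*If every edge of $\Sigma$ lies in $h-2$ triangles, then $\Sigma$ has curvature at least $h$ and satisfies $(*)$.*

**Proof.** The first part follows from Lemma 2.2(ii). If $g$ is Lipschitz and $g(y)=g(x)+1$, then
$$Lg(x)-Lg(y)=2+(h-2)+\sum_{a\in\Sigma(x)\setminus y^\perp}\bigl(1-g(a')+g(a)\bigr)\ge h.$$
For $g=d(o,\cdot)$ all terms of the sum vanish. This gives $(*)$. $\square$

This proves the "if" part of Theorem 1.3.

### 2.2. Two consequences of the curvature bound

From here to the end of Section 5 we assume that $\Gamma$ satisfies (1) and $(*)$, and that the neighbours of $p$ have valency at most $k=k(p)$. Thus
$$|B(x)|-|C(x)|=k-hi\qquad(x\in\Gamma_i). \tag{4}$$

**Lemma 2.4.** *If $x,y$ are adjacent, then $|\Gamma(x,y)|\ge h-2+|k(x)-k(y)|$.*

**Proof.** For $g=d(x,\cdot)$ we have $Lg(x)=k(x)$ and $Lg(y)=k(y)-2-|\Gamma(x,y)|$. Apply (1), and then interchange $x$ and $y$. $\square$

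Call a set $X$ of vertices *descending* if $C(u)\subseteq X$ for all $u\in X$, and *ascending* if $B(u)\subseteq X$ for all $u\in X$.

**Lemma 2.5.** *Let $y\in B(x)$, and let $X$ contain neither $x$ nor $y$. If $X$ is descending, then $|X\cap\Gamma(y)|\le|X\cap\Gamma(x)|$. If $X$ is ascending, then $|X\cap\Gamma(x)|\le|X\cap\Gamma(y)|$.*

**Proof.** Let $\chi$ be the characteristic function of $X$. Put $g=f+\chi$ in the first case and $g=f-\chi$ in the second. Along an edge from one layer to the next, $g$ increases by 0 or 1. Along an edge inside a layer it changes by at most 1. So $g$ is Lipschitz, and $g(y)=g(x)+1$. By $(*)$,
$$Lg(x)-Lg(y)=h\pm\bigl(|X\cap\Gamma(x)|-|X\cap\Gamma(y)|\bigr),$$
and (1) gives the result. $\square$

## 3. $\mu$-graphs

We shall determine the $\mu$-graphs $\Gamma(z,v)$ with $z\in\Gamma_{i-1}$ and $v\in\Gamma_{i+1}$. For $i\ge1$, let $(H_i)$ denote the following three conditions.

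(a) If $z\in\Gamma_{i-1}$ and $w\in B(z)$, then $|B(w)|=|B(z)\setminus w^\perp|$.

(b) Two distinct nonadjacent vertices of $\Gamma_i$ have at most one common neighbour in $\Gamma_{i-1}$.

(c) If $z\in\Gamma_{i-1}$ and $u,w\in B(z)$ are adjacent, then the number of common neighbours of $u$ and $w$ in $\Gamma_{i-1}\cup\Gamma_i$ is $h-2-|(B(z)\cap\Gamma(u))\setminus w^\perp|$.

**Proposition 3.1.** *Assume $(H_i)$, and let $w\in\Gamma_i$.*

(i) *For $v\in B(w)$, the edges between $C(w)$ and $C(v)\setminus w^\perp$ form a perfect matching.*

(ii) *For $z\in C(w)$, the edges between $B(w)$ and $B(z)\setminus w^\perp$ form a perfect matching.*

(iii) *For $z\in C(w)$ and $v\in B(w)$, the graph $\Gamma(z,v)$ is a cocktail party graph. If $w'$ is opposite to $w$ in it, then*
$$\Gamma(z,v)=\{w,w'\}\cup\bigl(B(z)\cap\Gamma(w,w')\bigr).$$

(iv) *Let $v\in B(w)$, and let $u\in A(v)$ be nonadjacent to $w$. Then $u$ has a neighbour in $A(w)\setminus C(v)$.*

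**Proof.** (i), (ii). Let $z\in C(w)$ and $S\subseteq B(z)\setminus w^\perp$. Apply Lemma 2.5 to the edge $zw$ and the smallest ascending set containing $S$. It shows that at least $|S|$ vertices of $B(w)$ have a neighbour in $S$. By Hall's theorem and (a), the edges between $B(z)\setminus w^\perp$ and $B(w)$ contain a perfect matching.

Now fix $v\in B(w)$ and put $S_0=C(v)\setminus w^\perp$. By the previous paragraph, each $z\in C(w)$ has a neighbour in $S_0$. By (b), each vertex of $S_0$ has at most one neighbour in $C(w)$. Hence
$$|S_0|\ge|C(w)|. \tag{5}$$
The smallest descending set containing $S_0$ meets $\Gamma(v)$ in $S_0$, and it meets $\Gamma(w)$ in a subset of $C(w)$. So Lemma 2.5, applied to the edge $wv$, gives equality in (5). This proves (i).

By (i), each $v\in B(w)$ has exactly one neighbour in $B(z)\setminus w^\perp$. So there are no edges between these two sets besides the matching found above, and (ii) follows.

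(iii) By (i), applied to each vertex of $\Gamma(z,v)$ in the role of $w$, every vertex of $\Gamma(z,v)$ is nonadjacent to exactly one other. Thus $\Gamma(z,v)$ is a cocktail party graph, and it is contained in the right-hand side.

For the converse, let $u\in B(z)\cap\Gamma(w,w')$, and put $T=(B(z)\cap\Gamma(u))\setminus w^\perp$. If $v_1\in B(w)\cap B(u)$, then $u\in\Gamma(z,v_1)$, so the vertex opposite to $w$ in $\Gamma(z,v_1)$ is adjacent to $u$. Hence the matching in (ii) maps $B(w)\cap B(u)$ into $T$.

By (c) and Lemma 2.4, $|B(w)\cap B(u)|\ge|T|$. So the image is all of $T$. As $w'\in T$ is matched with $v$, we conclude that $u$ is adjacent to $v$.

(iv) Let $X$ be the smallest descending set containing $S_0\cup\{u\}$. It contains neither $w$ nor $v$. Cancelling the common neighbours of $w$ and $v$ in Lemma 2.5, we get
$$|X\cap(\Gamma(w)\setminus\Gamma(v))|\ \ge\ |X\cap(\Gamma(v)\setminus\Gamma(w))|\ \ge\ |S_0|+1\ =\ |C(w)|+1.$$
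So $X$ contains a vertex $y\notin C(w)$ that is adjacent to $w$ and not to $v$. Since $y\notin S_0\cup\{u\}$, it must lie in $C(u)$. Thus $y$ is the required neighbour of $u$. $\square$

## 4. The type of the neighbourhood

Put $\Delta=\Gamma(p)$. The aim of this section is to find a graph $\Sigma(R,o)$ that is locally $\Delta$.

**Lemma 4.1.** *The graph $\Delta$ is regular of valency $h-2$, its vertices have valency $k$ in $\Gamma$, and $(H_1)$ holds.*

**Proof.** Let $w\in\Delta$. By (4), $|B(w)|=k-h+1$, and by Lemma 2.4, $|A(w)|\ge h-2$. As $k(w)=1+|A(w)|+|B(w)|$ is at most $k$, we get $|A(w)|=h-2$ and $k(w)=k$.

Condition (a) follows, and (b) is trivial. For (c), let $u,w\in\Delta$ be adjacent. They have $1+|\Delta(u,w)|$ common neighbours in $\Gamma_0\cup\Gamma_1$, while $|\Delta(u)\setminus w^\perp|=h-3-|\Delta(u,w)|$. $\square$

By Proposition 3.1, any two distinct nonadjacent vertices $w,w'$ of $\Delta$ have a unique common neighbour $v\in\Gamma_2$. Moreover,
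$$C(v)=\{w,w'\}\cup\Delta(w,w')$$
is a cocktail party graph. We next describe how it is joined to the rest of $\Delta$.

**Lemma 4.2.** *Let $v\in\Gamma_2$, $M=C(v)$ and $y\in\Delta\setminus M$. Then either $y$ has no neighbour in $M$, or $y$ is adjacent to exactly one vertex of each opposite pair of $M$.*

**Proof.** Put $\mu=|M|$ and $\varepsilon=k(v)-k$. By (4),
$$|A(v)|=2(h-\mu)+\varepsilon.$$
A vertex of $M$ has $\mu-2$ neighbours in $M$. By Lemma 2.4, it therefore has at least $h-\mu+|\varepsilon|$ neighbours in $A(v)$. Opposite vertices of $M$ have no common neighbour in $A(v)$, so $\varepsilon\ge2|\varepsilon|$, that is, $\varepsilon=0$. It follows that each vertex of $M$ has exactly $h-\mu$ neighbours in $A(v)$, and that each $u\in A(v)$ is adjacent to exactly one vertex of each opposite pair.

Since $y\notin M$, it is not adjacent to both vertices of an opposite pair. Suppose that $y$ is adjacent to $w\in M$, and let $w'$ be opposite to $w$.

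Let $u$ be one of the $h-\mu$ vertices of $A(v)$ that are adjacent to $w'$. By Proposition 3.1(iv), $u$ has a neighbour $y_u\in\Delta(w)\setminus M$. The vertices $y_u$ and $w'$ are nonadjacent, so $u$ is their only common neighbour in $\Gamma_2$. Thus $u\mapsto y_u$ is injective. As $|\Delta(w)\setminus M|=h-\mu$, we have $y=y_u$ for some $u$.

Now $y$ and $w'$ are opposite in $C(u)$, and $C(u)$ contains a vertex of each opposite pair of $M$. For every pair other than $\{w,w'\}$, this vertex is adjacent to $y$. $\square$

**Proposition 4.3.** *There is a graph $\Sigma=\Sigma(R,o)\in\mathcal M_h$ with $\Sigma(o)\cong\Delta$.*

**Proof.** Take the real vector space with the vertices of $\Delta$ as a basis. Define a symmetric bilinear form on it by letting $(u,w)$ be $2$, $1$ or $0$ according as $u,w$ are equal, adjacent, or distinct and nonadjacent. Let $E$ be the quotient by the radical, and let $r_w$ be the image of $w$. The vectors $r_w$ are distinct.

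Let $\{w,w'\}$ and $\{u,u'\}$ be opposite pairs of $M=C(v)$, where $v\in\Gamma_2$. Then
$$r_w+r_{w'}=r_u+r_{u'}. \tag{6}$$
Indeed, both sides have inner product 2 with $r_y$ for $y\in M$. For $y\notin M$ the two inner products agree by Lemma 4.2.

Put
$$R=\{\pm r_w\mid w\in\Delta\}\cup\{r_u-r_y\mid u,y\text{ adjacent in }\Delta\}.$$
Every $r\in R$ satisfies $(r,r)=2$. We claim that the reflection $s_w:x\mapsto x-(x,r_w)r_w$ preserves $R$.

It maps $r_y$ to $-r_y$, $r_y-r_w$ or $r_y$, according as $y$ is equal, adjacent or nonadjacent to $w$. For adjacent $u,y$ we have $(r_u-r_y,r_w)\in\{0,\pm1\}$, and by symmetry it suffices to consider the value 1. If $w=u$, the image of $r_u-r_y$ is $-r_y$. Otherwise $y,u,w$ is an induced path, so $u$ lies in the cocktail party graph $\{y,w\}\cup\Delta(y,w)$. If $u'$ is opposite to $u$ there, then by (6) the image is $r_u-r_y-r_w=-r_{u'}$. This proves the claim.

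The reflection in $r_u-r_y$ is $s_ys_us_y$. Hence the group $W$ generated by the reflections in all members of $R$ permutes the finite spanning set $R$, and so is finite.

Choose a $W$-invariant positive definite form $\langle\ ,\ \rangle$ on $E$. Then $(x,r)=2\langle x,r\rangle/\langle r,r\rangle$ for $x\in E$ and $r\in R$. By symmetry of $(\ ,\ )$, the number $\langle r,r\rangle$ is constant on each irreducible component of $R$. So on the span of a component the two forms differ by a positive factor, and distinct components are orthogonal for both. Thus $(\ ,\ )$ is positive definite, and $R$ is a root system.

Finally, put $o=-\frac1h\sum_{w\in\Delta}r_w$. As $\Delta$ has valency $h-2$, we have $(o,r_w)=-1$ for all $w$. Every component of $R$ contains some $r_w$, so $o$ satisfies the conditions of Section 2.1.

The neighbours of $o$ in $\Sigma=\Sigma(R,o)$ are exactly the vectors $o+r_w$. By Lemma 2.2(i), the map $w\mapsto o+r_w$ is an isomorphism from $\Delta$ onto $\Sigma(o)$. By vertex-transitivity, every edge of $\Sigma$ lies in $h-2$ triangles. Result 2.1 now gives $\Sigma\in\mathcal M_h$. $\square$

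## 5. Final part of the proof of Theorem 1.3

Let $\Sigma$ be as in Proposition 4.3. By Lemma 2.3, equation (4) holds in $\Sigma$ as well as in $\Gamma$. We show that $\Gamma\cong\Sigma$ by induction on the layers.

Suppose that, for some $i\ge1$, the subgraphs induced on $\Gamma_0\cup\dots\cup\Gamma_i$ and on $\Sigma_0\cup\dots\cup\Sigma_i$ have been identified, with $p=o$. For $i=1$ this is Proposition 4.3. We add a subscript $\Gamma$ or $\Sigma$ wherever the two graphs might differ. By (4), $|B_\Gamma(w)|=|B_\Sigma(w)|$ for $w\in\Gamma_i$, so these vertices have valency $k$ in $\Gamma$.

**Lemma 5.1.** *Condition $(H_i)$ holds.*

**Proof.** Let $z\in\Gamma_{i-1}$ and $w\in B(z)$. By Lemma 2.3, translation by $w-z$ maps $B(z)\setminus w^\perp$ bijectively onto $B_\Sigma(w)$. This gives (a). Condition (b) is Lemma 2.2(iii).

Let $u\in B(z)$ be adjacent to $w$. By (3), a vertex of $B(z)\setminus w^\perp$ is adjacent to $u$ if and only if its translate is. So $u$ and $w$ have exactly $|(B(z)\cap\Gamma(u))\setminus w^\perp|$ common neighbours in $\Sigma_{i+1}$. They have $h-2$ common neighbours in all of $\Sigma$, and (c) follows. $\square$

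Let $v\in\Gamma_{i+1}$, and let $z\in\Gamma_{i-1}$ be at distance 2 from $v$. Choose opposite vertices $w,w'$ of $\Gamma(z,v)$, and put
$$\varphi(z,v)=w+w'-z\in\Sigma_{i+1}.$$
Comparing Proposition 3.1(iii) with (3), we find
$$\Gamma(z,v)=\Sigma\bigl(z,\varphi(z,v)\bigr). \tag{7}$$
By Lemma 2.2(ii), every opposite pair of this graph has sum $z+\varphi(z,v)$. Hence $\varphi(z,v)$ does not depend on the choice of $w,w'$.

**Lemma 5.2.** *The vertex $\varphi(v)=\varphi(z,v)$ does not depend on $z$. The map $\varphi:\Gamma_{i+1}\to\Sigma_{i+1}$ is a bijection, and $C_\Gamma(v)=C_\Sigma(\varphi(v))$.*

**Proof.** Let $w\in C_\Gamma(v)$, and let $z,z_1$ be distinct vertices of $C(w)$. Put $x=\varphi(z,v)$ and $x_1=\varphi(z_1,v)$. We first show that $x=x_1$.

*Case 1: $z$ and $z_1$ are nonadjacent.* The vertices $w'=z+x-w$ and $w_1'=z_1+x_1-w$ lie in $C_\Gamma(v)$. By Proposition 3.1(i), they are equal, or adjacent, or have a common neighbour in $\Gamma_{i-1}$. Hence $|w'-w_1'|^2\le4$.

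By Lemma 2.2(ii), each of $z-w$ and $z_1-w$ is orthogonal to each of $x-w$ and $x_1-w$. Therefore
$$|w'-w_1'|^2=|z-z_1|^2+|x-x_1|^2=4+|x-x_1|^2,$$
and $x=x_1$.

*Case 2: $z$ and $z_1$ are adjacent.* By Lemma 2.2(iv), they have a common neighbour $t\in\Gamma_{i-2}$. Put $r=x-w$, so that $z+r\in C_\Gamma(v)$.

Apply Lemma 2.2(ii) to the path $t,z,z+r$. It shows that $t+r$ is a vertex of $C(z+r)\setminus z^\perp$. By Case 1, with $z+r$ in the role of $w$, we get $\varphi(t+r,v)=x$.

Now apply Lemma 2.2(ii) to the path $z_1,w,x$. It shows that $z_1+r$ is a vertex outside $w^\perp$ that is adjacent to $z_1$ and $x$. It is also adjacent to $t+r$, since $z_1-t$ is a root. By (7), $z_1+r\in\Sigma(t+r,x)=\Gamma(t+r,v)$. So $z_1+r$ is opposite to $w$ in $\Gamma(z_1,v)$, and $x_1=w+r=x$.

Any two vertices of $C_\Gamma(v)$ have a common neighbour in $\Gamma_{i-1}$. This follows from Proposition 3.1(i) if they are nonadjacent, and from Lemma 2.2(iv) if they are adjacent. Hence $x=\varphi(v)$ is independent of $z$, and $C_\Gamma(v)\subseteq C_\Sigma(x)$ by (7).

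Conversely, let $w_1\in C_\Sigma(x)$. By Lemma 2.2(ii) or (iv), $w$ and $w_1$ have a common neighbour $z\in\Gamma_{i-1}$. Then $w_1\in\Sigma(z,x)=\Gamma(z,v)$. Thus $C_\Gamma(v)=C_\Sigma(x)$.

By Proposition 3.1(ii) and Lemma 2.3, $\varphi$ maps $B_\Gamma(w)$ bijectively onto $B_\Sigma(w)$ for every $w\in\Gamma_i$. So $\varphi$ is surjective. Two vertices with the same image have the same neighbours in $\Gamma_i$. They therefore lie in a common set $B_\Gamma(w)$, and so coincide. $\square$

We identify $\Gamma_{i+1}$ with $\Sigma_{i+1}$ by means of $\varphi$. It remains to compare the edges inside this layer.

**Lemma 5.3.** *We have $A_\Gamma(v)=A_\Sigma(v)$ for every $v\in\Gamma_{i+1}$.*

**Proof.** Put $\varepsilon=|A_\Gamma(v)|-|A_\Sigma(v)|$. By (4), the valency of $v$ in $\Gamma$ is $k+\varepsilon$.

Choose $w_1,\dots,w_{i+1}\in C(v)$ as in Lemma 2.2(iv). By Lemma 2.2(iii), no vertex of $\Gamma_{i+1}\setminus\{v\}$ is adjacent to two of them. In particular, the sets $A_\Sigma(v)\cap B(w_j)$ partition $A_\Sigma(v)$.

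The vertices $v$ and $w_j$ have $h-2$ common neighbours in $\Sigma$. By Lemma 2.4, they have at least $h-2+|\varepsilon|$ in $\Gamma$. Those in the $i$-th layer are the same in both graphs. Hence
$$|A_\Gamma(v)|\ \ge\ \sum_{j=1}^{i+1}|A_\Gamma(v)\cap B(w_j)|\ \ge\ |A_\Sigma(v)|+(i+1)|\varepsilon|.$$
Since $i\ge1$, this forces $\varepsilon=0$. It also shows that every $u\in A_\Gamma(v)$ is adjacent to exactly one $w_j$.

Let $u\in A_\Gamma(v)$ be adjacent to $w_1$, say. By Proposition 3.1(iv), $u$ and $w_2$ have a common neighbour in $\Gamma_i$, so $d_\Sigma(u,w_2)\le2$. The vertex $z=w_1+w_2-v$ lies in $\Sigma_{i-1}$, so $d_\Sigma(u,z)\ge2$. By (3),
$$d_\Sigma(u,v)=d_\Sigma(u,w_1)+d_\Sigma(u,w_2)-d_\Sigma(u,z)\le1.$$
Thus $A_\Gamma(v)\subseteq A_\Sigma(v)$. As $\varepsilon=0$, the two sets are equal. $\square$

This completes the induction. Hence $\Gamma\cong\Sigma\in\mathcal M_h$, and Theorem 1.3 is proved.

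**Remark 3.** The argument is local. To identify the ball of radius $n\ge2$ around $p$ with the corresponding ball of $\Sigma$, we used $(*)$ only at the vertices of that ball, and (1) only for its edges.

## 6. Proofs of Theorems 1.2 and 1.4

**Proof of Theorem 1.2.** Let $d(p,q)=2k/h$. The mean distances from $p$ and from $q$ are at most $k(p)/h$ and $k(q)/h$, respectively. By the triangle inequality their sum is at least $2k/h$. Hence $k(p)=k$, and the mean distance from $p$ equals $k/h$. By Theorem 1.3, $\Gamma\in\mathcal M_h$.

Valency and diameter are additive under Cartesian products. A graph of valency $k'$ in Table 1 has diameter at most $2k'/h$. Equality holds exactly for $J(2m,m)$, $CP(n)$, the halved cubes of even dimension and the Gosset graph. So a member of $\mathcal M_h$ has diameter $2k/h$ if and only if it belongs to $\mathcal S_h$. These graphs are vertex-transitive, and hence self-centred. $\square$

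**Proof of Theorem 1.4.** Let $d(p,q)=d$ and $k(p)=k$. Put $h=2k/d$ and
$$L'g(x)=\frac{k}{k(x)}\,Lg(x).$$
Then (1) holds with $L'$ in place of $L$. As in (2), the distance function $g$ from any vertex satisfies $L'g\le k-hg$. Average these inequalities for $p$ and for $q$, with weights $k(x)$. As in the previous proof, the triangle inequality forces equality, so $L'f=k-hf$ for $f=d(p,\cdot)$.

The operators $L$ and $L'$ agree at vertices of valency $k$. By Remark 3, it therefore suffices to show, before each layer is used, that its vertices have valency $k$.

Let $w\in\Gamma_1$. Applying (1) for $L'$ to $d(w,\cdot)$ on the edge $wp$ gives $|A(w)|+2\ge h$. The equation $L'f(w)=k-h$ gives $k(w)=k(|A(w)|+2)/h\ge k$. So $k(w)=k$, and $(H_1)$ holds as in Lemma 4.1.

Suppose that all vertices of $\Gamma_0\cup\dots\cup\Gamma_i$ have valency $k$ and that $(H_i)$ holds. Let $w\in\Gamma_i$, $v\in B(w)$ and $S_0=C(v)\setminus w^\perp$. The proof of (5) uses the curvature bound only on edges between $\Gamma_{i-1}$ and $\Gamma_i$, so $|S_0|\ge|C(w)|$.

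Now repeat the proof of Lemma 2.5 with $L'$, for the edge $wv$ and the smallest descending set containing $S_0$. It gives $k|S_0|/k(v)\le|C(w)|$. Hence $k(v)\ge k$, and so $k(v)=k$.

The arguments of Sections 3–5 now identify the next layer and yield $(H_{i+1})$. By induction $\Gamma$ is regular, and Theorem 1.2 applies. $\square$
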